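# A one-page proof of the discrete Hermite–Poulain theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brändén, Krasikov and Shapiro proved that the operator $p\mapsto\sum_j a_jp(x-j)$ preserves the real-rooted polynomials of mesh at least one if and only if all zeros of $\sum_j a_jt^j$ are non-negative. We give a self-contained proof in which each direction comes from one elementary inequality. It uses no interlacing theory and no continuity of zeros. We also give a short direct proof of their finite difference Riesz theorem and determine its equality case.

## 1. Statement, previous work, and what is new

The *mesh* of a real-rooted polynomial is the least distance between two of its zeros, counted with multiplicity. Polynomials of degree at most one, including the zero polynomial, are regarded as real-rooted with mesh $+\infty$. Let $\mathcal H$ be the set of real-rooted $p\in\mathbb R[x]$ with $\operatorname{mesh}(p)\ge1$.

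**Theorem 1** (Brändén–Krasikov–Shapiro [1, Theorem 3]). *Let $a_0,\dots,a_k$ be real numbers with $a_k\ne0$, and put*
$$Tp(x)=\sum_{j=0}^k a_j\,p(x-j),\qquad Q(t)=\sum_{j=0}^k a_jt^j .$$
*Then $T(\mathcal H)\subseteq\mathcal H$ if and only if all zeros of $Q$ lie in $[0,\infty)$.*

### Previous proofs

The simplest proof I know of is the original one in [1].

For sufficiency, [1] factors $T$ and applies a finite difference version of M. Riesz's mesh theorem, which is Theorem 2 below. The authors credit a similar result to Fisk [2, Lemma 8.27]. Their proof introduces the relation of proper position between interlacing polynomials and quotes a lemma of Hermite–Kakeya–Obreschkoff type about it. That lemma already gives the case needed for Theorem 1. The full mesh inequality also takes a limiting argument and a chain of interlacing polynomials in which one zero moves at a time.

For necessity, [1] applies $T$ to falling factorials and passes to a rescaled limit polynomial. Continuity of zeros (Hurwitz's theorem) is then used twice, first to exclude non-real zeros of $Q$ and then to exclude negative ones.

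Later, Leake and Ryder [4] proved the bounded-degree version conjectured in [1], by considerably longer arguments. Katkova, Tyaglov and Vishnyakova [3] proved analogues for complex steps, and they refer to [1] for Theorem 1.

### What is new

The contribution is a simpler proof. It uses only factorization of polynomials, the intermediate value theorem, and the limits of two explicit sequences of numbers.

- **Sufficiency** comes from the sign inequality (1), which replaces the theory of proper position. Common zeros of $p(x)$ and $p(x-1)$ need no separate treatment.
- **Necessity** comes from inequality (3), which compares two values of one polynomial. It replaces both uses of Hurwitz's theorem and excludes non-real and negative zeros in the same step. The drop in degree that occurs when $Q(1)=0$ needs no separate treatment.
- **The finite difference Riesz theorem** is not needed for Theorem 1. Section 3 proves it in full by comparing two products factor by factor. This also gives the equality case, which is not in [1].

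The test polynomials in the necessity proof, their factorization and the scaling by $N$ are taken from [1], up to a translation. Locating zeros by sign changes is classical, and it also underlies the lemma quoted in [1]. The pairing of factors in Section 3 is a multiplicative form of the term-by-term comparison of $p'/p$ that I recall from elementary treatments of Riesz's theorem; see [5, 6].

## 2. Proof of Theorem 1

### Sufficiency

Let $p\in\mathcal H$ have degree $n\geq1$ and zeros $r_1<\dots<r_n$. Define its *gaps* by
$$G_0=(-\infty,r_1],\qquad G_i=[r_i+1,\,r_{i+1}]\quad(1\le i<n),\qquad G_n=[r_n+1,\infty).$$
They are non-empty, and points in different gaps are at distance at least $1$.

**Lemma.** *Let $\lambda>0$ and $q(x)=p(x)-\lambda p(x-1)$. The zeros of $q$, counted with multiplicity, are: one in each of $G_1,\dots,G_{n-1}$, one in $G_0$ if $\lambda<1$, and one in $G_n$ if $\lambda>1$. In particular, $q\in\mathcal H$.*

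*Proof.* Let $1\le i<n$. Both $r_i+1$ and $r_{i+1}-1$ lie in $[r_i,r_{i+1}]$, where $p$ does not change sign. Hence
$$q(r_i+1)\,q(r_{i+1})=-\lambda\,p(r_i+1)\,p(r_{i+1}-1)\le0,\tag{1}$$
so $q$ has a zero in $G_i$.

If $\lambda>1$, then $q(x)/p(x)$ has a zero in $G_n$, since it equals $1$ at $r_n+1$ and tends to $1-\lambda<0$ at $+\infty$. If $\lambda<1$, then $q(x)/p(x-1)$ has a zero in $G_0$, since it equals $-\lambda$ at $r_1$ and tends to $1-\lambda>0$ at $-\infty$.

These are all the zeros, because $\deg q=n$ for $\lambda\ne1$ and $\deg q=n-1$ for $\lambda=1$. ∎

Write $Ep(x)=p(x-1)$, so that $T=Q(E)$. If all zeros of $Q$ lie in $[0,\infty)$, then $T$ is a real constant times a product of operators $E$ and $1-\lambda E$ with $\lambda>0$. The shift $E$ preserves $\mathcal H$. So does $1-\lambda E$, by the Lemma and because it sends constants to constants. Hence $T(\mathcal H)\subseteq\mathcal H$.

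### Necessity

Suppose that $T(\mathcal H)\subseteq\mathcal H$. For an integer $N\ge1$, take
$$p(x)=\prod_{m=-k}^{N}(x-m)\in\mathcal H .$$
The zeros of $p(x-j)$ are the integers from $j-k$ to $N+j$. Therefore $Tp(x)=x(x-1)\cdots(x-N)\,R_N(x)$, where
$$R_N(x)=\sum_{j=0}^k a_j\prod_{i=1}^{k-j}(x+i)\prod_{i=1}^{j}(x-N-i).\tag{2}$$

Fix $t\in\mathbb C\setminus[0,\infty)$, let $d>0$ be its distance from $[0,\infty)$, and put $z=1/(1-t)$. Then $z-1=tz$. Also $d|z|\le1$, since $d\le|t-1|$. We claim that
$$|R_N(Nz)|\ \ge\ (d|z|)^k\,|R_N(0)|.\tag{3}$$

This is trivial if $R_N\equiv0$. Otherwise, since $Tp\in\mathcal H$ and the first factor of $Tp$ already vanishes at $0,1,\dots,N$, every zero $s$ of $R_N$ is real and lies outside $[0,N]$. Thus $1-N/s>0$, and
$$|Nz-s|=|z|\,|s|\,\bigl|t-(1-N/s)\bigr|\ \ge\ d|z|\,|s|.$$
Multiplying over the at most $k$ zeros of $R_N$, and using $d|z|\le1$, gives (3).

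By (2), as $N\to\infty$,
$$\frac{R_N(Nz)}{N^k}\to\sum_{j=0}^k a_jz^{k-j}(z-1)^j=z^kQ(t),\qquad \frac{R_N(0)}{N^k}\to(-1)^ka_k .$$
So (3) yields $|Q(t)|\ge|a_k|\,d^{\,k}>0$. Hence $Q$ has no zeros outside $[0,\infty)$, and Theorem 1 is proved. ∎

*Remark.* The necessity proof does not use that the $a_j$ are real. If they are complex and $Q$ has only non-negative zeros, the sufficiency proof applies to the real operator $T/a_k$.

## 3. The finite difference Riesz theorem

We now prove in full the theorem from which [1] derives sufficiency. Parts (a) and (b) are [1, Theorem 2], and part (c) is the added equality case.

**Theorem 2.** *Let $\alpha,\lambda>0$, let $p\in\mathbb R[x]$ be real-rooted with $\operatorname{mesh}(p)\ge\alpha$, and put $q(x)=p(x)-\lambda p(x-\alpha)$.*

*(a) $\operatorname{mesh}(q)\ge\operatorname{mesh}(p)$.*

*(b) If $\lambda\ge1$ and all zeros of $p$ are non-negative, then $q\equiv0$ or all zeros of $q$ are non-negative.*

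*(c) For $\deg p\ge2$, equality holds in (a) if and only if $p$ has three zeros of the form $r-\alpha,\ r,\ r+\alpha$.*

*Proof.* By scaling, assume $\alpha=1$. Constant $p$ are trivial, so we use the notation of the Lemma. If $\lambda\ge1$, the Lemma puts all zeros of $q$ in $[r_1+1,\infty)$, which proves (b).

Part (a) is trivial for $n=1$, so let $n\ge2$ and $\beta=\operatorname{mesh}(p)$. For every zero $r$ of $p$,
$$q(r)=-\lambda p(r-1),\qquad q(r+1)=p(r+1).\tag{4}$$

*Case $\beta=1$.* The Lemma gives (a). It also shows that two zeros of $q$ are at distance exactly $1$ if and only if they are $r$ and $r+1$ for some zero $r$ of $p$. By (4), this happens exactly when $p(r-1)=p(r)=p(r+1)=0$ for some $r$, which is (c).

*Case $\beta>1$.* We show that $\operatorname{mesh}(q)>\beta$, which gives both (a) and (c). By (4), $q$ does not vanish at any endpoint of a gap. So any two consecutive zeros $x<y$ of $q$ lie in the interiors of adjacent gaps $G_i$ and $G_{i+1}$, where $0\le i<n$.

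The function $\varphi(u)=1-1/u$ is positive and increasing on each of $(-\infty,0)$ and $(1,\infty)$. The equations $q(x)=q(y)=0$ say that
$$\prod_{j=1}^n\varphi(x-r_j)=\frac1\lambda=\prod_{j=1}^n\varphi(y-r_j).\tag{5}$$
Suppose that $y-x\le\beta$. Then $y-r_{j+1}\le x-r_j$ for $1\le j<n$. Both sides exceed $1$ if $j\le i$, and both are negative if $j>i$. Hence
$$0<\varphi(y-r_{j+1})\le\varphi(x-r_j)\qquad(1\le j<n).$$
Since $y-r_1>1$ and $x-r_n<0$, the two remaining factors satisfy
$$0<\varphi(y-r_1)<1<\varphi(x-r_n).$$
Multiplying these inequalities contradicts (5). So $y-x>\beta$. ∎
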